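# On the asymptotic independence of low-dimensional projections from high-dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a standardized random $d$-vector. Hall and Li (1993) and Leeb (2013) gave sufficient conditions under which, for large $d$ and most low-dimensional projections $B'Z$, the conditional mean of $Z$ given $B'Z$ is nearly linear and the conditional variance is nearly constant. Under mild regularity, we find the necessary and sufficient condition for each of these phenomena. We also show that the second one implies a much stronger property. Conditional variances are nearly constant if and only if most projections are nearly *independent* of every low-dimensional projection orthogonal to them. This happens if and only if quadratic forms in $Z$ obey a weak law of large numbers. In that case, the exceptional projections form a set of exponentially small measure. Linearity of the conditional mean is strictly weaker, and is characterized by a tail condition on the inner product of two copies of $Z$. We discuss consequences for dimension reduction and for sparse linear modeling.

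## 1. Introduction

### 1.1. Informal summary

A regression on a few explanatory variables omits most of what determines the response, and whatever is omitted ends up in the error term. Classical inference treats this error as independent of the regressors. Hall and Li [10] and Leeb [12] showed that two consequences of independence are typical in high dimensions: for most choices of regressors, the error has nearly zero conditional mean and nearly constant conditional variance. Their work leaves two basic questions open. For which distributions does this happen? And does it extend beyond two moments, to the whole conditional distribution?

We answer both questions for any fixed number of regressors. There are three distinct levels of regularity. At the first, most projections are normal. At the second, most regressions are also linear. At the third, most regressions are also homoskedastic. Higher moments produce no further levels, because homoskedasticity for most projections already forces independence for most projections.

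Our method does not expand conditional moments. We show that the characteristic function of $Z$, divided by the Gaussian one, is nearly invariant under translation in most directions, uniformly in the starting point. The argument combines a decomposition from rate-distortion theory with recent results of van Handel [18] and of Hua, Song and Tudose [11] on subgaussian vectors.

The remainder of this section describes the results and some of their uses. Section 2 states the two theorems and derives them from five propositions, which are proved in the Appendix.

### 1.2. Overview of results

For each $d$, let $Z$ be a random $d$-vector with a Lebesgue density, $\mathbb EZ=0$ and $\mathbb EZZ'=I_d$. Fix integers $p,q\ge1$. Throughout, $B$ is a $d\times p$ matrix and $A$ is a $d\times q$ matrix, each with orthonormal columns, and $\alpha$ is a unit vector. We write $\|\cdot\|$ for Euclidean and operator norms. Consider three properties of $B$:

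(i) the mean of $\alpha'Z$ given $B'Z$ is linear, for every $\alpha$;

(ii) the variance of $\alpha'Z$ given $B'Z$ is constant, for every $\alpha$;

(iii) $A'Z$ is independent of $B'Z$ whenever $A'B=0$.

The quantities studied in [10, 12] are
$$\mu(B)=\mathbb E[Z\mid B'Z]-BB'Z,$$
$$\Delta(B)=\mathbb E[ZZ'\mid B'Z]-(I_d-BB'+BB'ZZ'BB').$$
The first vanishes under (i), and the second under (i) and (ii) together. Write $\mathbb E_Z$ and $\mathbb P_Z$ for integration over $Z$ only. We measure departures from (ii) alone, and from (iii), by
$$V(B)=\sup_\alpha\ \mathbb E_Z\big|\operatorname{Var}[\alpha'Z\mid B'Z]-\mathbb E_Z\operatorname{Var}[\alpha'Z\mid B'Z]\big|,$$
$$D_r(B)=\sup_{A:\,A'B=0}W_r\big(\mathcal L(A'Z\mid B'Z),\,\mathcal L(A'Z)\big).$$
Here $W_r$ is the Wasserstein distance of order $r$. In $D_r(B)$, the worst $A$ may depend both on $B$ and on the observed value of $B'Z$. The vector $A'Z$ need not be close to normal.

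Now let $B$ be uniformly distributed and independent of $Z$. Conditional laws given $B'Z$ are always computed with $B$ held fixed, and we use jointly measurable versions. Convergence in probability refers to $B$ and $Z$ jointly, as $d\to\infty$. By Markov's inequality, this is equivalent to the formulation in [12] in terms of sets of $B$'s whose measure tends to one.

The decisive quantity is
$$\delta_d=\sup_M\ \frac1d\,\mathbb E\,|Z'MZ-\operatorname{trace}M|,$$
where $M$ ranges over the symmetric $d\times d$ matrices with $\|M\|\le1$. Let $Z_1,Z_2$ be independent copies of $Z$. Under a small-ball condition, and with $2+\varepsilon$ moments for the last two lines, we obtain the following picture.

| For most $B$, approximately | Necessary and sufficient condition |
|---|---|
| $B'Z$ is standard normal | $Z'Z/d\to1$ in probability |
| this and (i) hold | in addition, $d\,\mathbb P(\lvert Z_1'Z_2\rvert>\varepsilon d)\to0$ for each $\varepsilon>0$ |
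| (ii) holds | $\delta_d\to0$ |
| (iii) holds | $\delta_d\to0$ |

The first line is classical; see Diaconis and Freedman [5] and Dümbgen and Zerial [6]. The others are Theorems 2.1 and 2.2 below.

The condition $\delta_d\to0$ is familiar from random matrix theory [1, 15]. Yaskov [19] showed that it is equivalent to the Marchenko–Pastur law for all orthogonal projections of $Z$ of proportional dimension. It holds for log-concave vectors, and for independent components it is Lindeberg's condition.

The closest earlier work is that of Leeb [12], for $p=1$, and of Steinberger and Leeb [16], for general $p$. These papers prove $\|\mu(B)\|\to0$ and $\|\Delta(B)\|\to0$ under a density bound and a family of moment conditions on the Gram matrix of two or four copies of $Z$. They give no converse and treat only two conditional moments.

For independent components with bounded densities, the example in [16] uses 12 moments for the mean and 20 for the variance. Here $2+\varepsilon$ moments give both conclusions, and (iii) as well. For i.i.d. components with a fixed bounded density, a finite variance suffices for (i) and (iii). Moreover, the bound on the exceptional set of $B$'s is polynomial in $d$ in [16], whereas ours is exponential for each fixed accuracy.

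### 1.3. Discussion

The three levels are distinct. Let $G\sim N(0,I_d)$ and $Z=(G\pm\sqrt d\,e_J)/\sqrt2$, with an independent random sign and an independent uniform index $J$. Then $Z'Z/d\to1$, but $d\,\mathbb P(|Z_1'Z_2|>d/4)\to1$. So most projections are normal while linearity fails.

Next, let $M$ be diagonal with trace zero and diagonal entries $\pm1$, apart from one zero if $d$ is odd. Let $Z$ follow the equal mixture of $N(0,I_d+M/2)$ and $N(0,I_d-M/2)$. The second line of the table applies, but $Z'MZ/d$ is close to $\pm1/2$. So most regressions are linear while homoskedasticity fails.

Neither regularity condition can simply be dropped. If $Z$ is a vector of independent signs perturbed by extremely small noise, then $\delta_d\to0$, yet $B'Z$ nearly determines $Z$. To see the role of moments, draw $Z$ from $N(0,\operatorname{diag}(\sqrt d/2,4,\dots,4))$ with probability $d^{-1/2}$, and otherwise from the centered normal law that makes $Z$ standardized. Again $\delta_d\to0$. But for $p=1$, Bayes' formula shows that the second moment of the first component given $B'Z=x$ tends to $\frac12+\frac14e^{3x^2/8}$.

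The exponential order of the exceptional set cannot be improved. For i.i.d. non-normal components, all directions in a small fixed cap around $e_1$ give projections that are bounded away from normality, and such a cap has measure at least $e^{-Cd}$.

In some respects we do not supersede [12, 16]. We keep $p$ fixed and give no rate for $D_r(B)$, while [16] has explicit bounds for two moments and allows $p=o(\log d)$. Also, those papers impose no $(2+\varepsilon)$-moment condition on linear forms, since their other conditions take its place. On the other hand, our converse shows that Leeb's conditions for the variance imply $\delta_d\to0$. They therefore also imply approximate independence, in the sense of $D_r$ for every $r<2$.

### 1.4. Some consequences

#### 1.4.1. Inverse regression methods

Sliced inverse regression [13] assumes (i), and sliced average variance estimation [4] assumes (i) and (ii). The table identifies the designs for which each assumption is typical. The normal mixture above is a design for which the first is typical and the second is not.

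Now suppose that the response depends on $Z$ only through $B'Z$. At the third level, and for most $B$, every $A'Z$ with $A'B=0$ is then nearly independent of the response. Thus methods that use higher inverse moments or whole inverse distributions need no further structural assumption on the design, beyond integrability.

#### 1.4.2. Sparse linear modeling

Let $y=\theta'w+e$, where $e$ is centered, square integrable and independent of $w$. As in [17], let $w=\Sigma^{1/2}OZ$, with $\Sigma$ positive definite and $O$ orthogonal. For a set $J$ of $p$ indices, let $u_J$ be the error of the best linear predictor of $y$ from $w_J$.

The vector $w_J$ is an invertible linear function of $B_J'Z$ for a suitable matrix $B_J$. Moreover, $u_J=\lambda\alpha'Z+e$ with $\alpha'B_J=0$ and $\lambda^2\le\operatorname{Var}u_J$. If $O$ is Haar distributed, the column space of each $B_J$ is uniform.

Suppose that the assumptions of Theorem 2.1 hold and that $\delta_d\to0$. A union bound then gives the following for each $\varepsilon>0$ and all large $d$. Outside a set of $O$'s of measure at most $\binom dp e^{-cd}$,
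$$\sup_\theta\ \max_{J}\ \mathbb P_Z\Big(W_2\big(\mathcal L(u_J\mid w_J),\mathcal L(u_J)\big)>\varepsilon\sqrt{\operatorname{Var}u_J}\Big)\le\varepsilon .$$
For most designs, therefore, *every* submodel of size $p$ is approximately a linear model with independent errors, whatever $\theta$ may be.

## 2. Main results and outline of proof

We use two regularity conditions.

**Condition (c1).** There are constants $K\ge1$ and $\kappa\in(0,1]$ such that
$$\mathbb P(\|Z-z\|\le u\sqrt d)\le(Ku)^{\kappa d}$$
for all large $d$, all $z\in\mathbb R^d$ and all $u>0$.

**Condition (c2).** For a fixed $s\ge2$, we have $\sup_d\sup_\alpha\mathbb E|\alpha'Z|^s<\infty$.

Condition (c1) holds if some orthogonal projection of $Z$ of dimension at least $d/2$ has a density bounded by $C^d$. In particular, it follows from condition (t2) of [12]. Condition (c2) is automatic for $s=2$.

We say that a statement holds for *nearly all* $B$ if there is a $c>0$ such that, for all large $d$, it holds outside a set of $B$'s of measure at most $e^{-cd}$. Constants never depend on $d$.

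**Theorem 2.1.** *Fix $p$ and $q$. Assume (c1), and (c2) with some $s>2$. Then the following statements are equivalent.*

*(a) $\delta_d\to0$.*

*(b) $V(B)\to0$ in probability.*

*(c) $\|\Delta(B)\|\to0$ in probability.*

*(d) $D_1(B)\to0$ in probability.*

*(e) For each $r\in[1,s)$ and each $\varepsilon>0$, nearly all $B$ satisfy*
$$\mathbb P_Z\big(D_r(B)>\varepsilon\big)\le\varepsilon\qquad\text{and}\qquad\int|f_B-\phi_p|\le\varepsilon,$$
*where $f_B$ is the density of $B'Z$ and $\phi_p$ is that of $N(0,I_p)$.*

*Statements (a) and (e) remain equivalent for $s=2$. The implication from (c) to (a) requires neither (c1) nor (c2).*

**Theorem 2.2.** *Fix $p$. Assume (c1) and that $Z'Z/d\to1$ in probability. Then $\|\mu(B)\|\to0$ in probability if and only if*
$$d\,\mathbb P(|Z_1'Z_2|>\varepsilon d)\to0\qquad\text{for each }\varepsilon>0.\tag{2.1}$$

The proofs rest on five propositions. The first three give independence at the level of characteristic functions. The last two allow us to condition on the exact value of $B'Z$.

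### 2.1. Characteristic functions

Put
$$\varphi(\theta)=\mathbb Ee^{i\theta'Z},\qquad\Phi(\theta)=e^{\|\theta\|^2/2}\varphi(\theta),\qquad\bar\delta=\delta_d+4/d .$$
Bessel's inequality gives $\|\mathbb E[Zw]\|^2\le\mathbb E|w|^2$ for every complex random variable $w$. In particular, $\nabla\varphi$ is bounded by one and is 1-Lipschitz.

Call a random vector $X$ *$\lambda$-subgaussian* if $\mathbb Ee^{v'X}\le e^{\lambda\|v\|^2/2}$ for all $v$. Such a vector is centered. The first step is an approximate mean value property of $\Phi$.

**Proposition 2.3.** *There is a universal constant $C_1$ with the following property. If $X$ takes finitely many values and is $(\tau^2/d)$-subgaussian, where $C_1\tau^2\le d$, then for each $y\in\mathbb R^d$,*
$$|\mathbb E\Phi(y+X)-\Phi(y)|\le\bar\delta\,\exp(2\|y\|^2+C_1\tau^2).$$

We need such a property for the worst-case direction, which is an arbitrary function of $B$ and need not be subgaussian on this scale. The second step shows that any random vector becomes subgaussian once a limited amount of information about it is revealed. We write $I(U;Y)$ for mutual information.

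**Proposition 2.4.** *Let $U$ be a random vector with finitely many values, and let $\lambda>0$. There is a finitely valued random vector $Y$, coupled with $U$, such that $U-Y$ is $\lambda$-subgaussian conditionally on $Y$, and*
$$I(U;Y)\le\mathbb E\|U\|^2/(2\lambda).$$

The proof uses the classical optimality condition of rate-distortion theory [2] and of mixture likelihoods [14]. Related decompositions, which control the average conditional covariance, are due to Eldan [9]; see also [7].

For the third step, define the seminorm
$$N_R(\theta)=\sup_{\|a\|\le R}\big|\mathbb E[\theta'(Z-ia)e^{ia'Z}]\big|=\sup_{\|a\|\le R}e^{-\|a\|^2/2}\,|\theta'\nabla\Phi(a)|.$$
It measures the failure of Stein's identity in the direction $\theta$, and satisfies $N_R(\theta)\le(1+R)\|\theta\|$. The next result is the core of the paper. It says that $\Phi$ has low gradient complexity, in the spirit of [8].

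**Proposition 2.5.** *Let $\beta$ be uniform on the unit sphere. If $\bar\delta\le1/2$, then*
$$\mathbb EN_R(\beta)\le C_R\big/\sqrt{\log(1/\bar\delta)},$$
*where $C_R$ depends only on $R$.*

### 2.2. Exact conditioning

For a function $\psi$ on $\mathbb R^d$, set
$$Q_B\psi(x)=\mathbb E[\psi(Z)\mid B'Z=x]\,f_B(x).$$
Let $\mathcal F$ consist of all functions $\psi(z)=F(A'z)$, where $A$ is any $d\times q$ matrix with orthonormal columns and $F$ is 1-Lipschitz with $|F|\le1$. Fix a smooth probability density $k$ supported in the unit ball of $\mathbb R^p$, and put $k_h=h^{-p}k(\cdot/h)$ for $0<h\le1$. Then
$$k_h*Q_B\psi(x)=\mathbb E_Z[\psi(Z)k_h(x-B'Z)].$$

**Proposition 2.6.** *Assume (c1). For each $\varepsilon>0$ there is an $h_0>0$ such that, for each $h\le h_0$, nearly all $B$ satisfy*
$$\int\sup_{\psi\in\mathcal F}|Q_B\psi-k_h*Q_B\psi|\,dx\le\varepsilon .$$

**Proposition 2.7.** *Assume (c1) and (c2). Let $1\le r<s$ and $T>0$, and put $\psi_\alpha(z)=|\alpha'z|^r$. There is a constant $C$ such that nearly all $B$ satisfy*
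$$\int_{\|x\|\le T}\sup_\alpha Q_B\psi_\alpha(x)\,dx\le C .$$

We record one consequence. Under (c1), for each $\varepsilon>0$ there is an integrable function $\omega\ge0$ on $\mathbb R^p$ such that nearly all $B$ satisfy
$$\mathbb E_Z\min\{1,\|P\,\mathbb E[Z\mid B'Z]\|\}\le\varepsilon+\int\omega(t)\,\|P\nabla\varphi(Bt)\|\,dt\tag{2.2}$$
for every real matrix $P$ with $d$ columns and $\|P\|\le1$.

To see this, put $m_B(x)=\mathbb E[Z\mid B'Z=x]f_B(x)$. The left-hand side of (2.2) is at most $p/T^2+\int_{\|x\|\le T}\|Pm_B\|$. Truncating $\alpha'z$ at $\pm L$, where $L\ge1$, produces $L$ times a member of $\mathcal F$, with error at most $L^{-1/2}|\alpha'z|^{3/2}$. Apply Proposition 2.6 with accuracy $\varepsilon'$, and Proposition 2.7 with $r=3/2$, $s=2$ and radius $T+1$. This gives
$$\int_{\|x\|\le T}\|m_B-k_h*m_B\|\le L\varepsilon'+2CL^{-1/2}.$$
By Fourier inversion, $\|P\,k_h*m_B(x)\|\le\int|\hat k(ht)|\,\|P\nabla\varphi(Bt)\|\,dt$. Choosing $T$, $L$, $\varepsilon'$ and $h$ in this order proves (2.2).

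### 2.3. Proof of Theorem 2.1

*From (a) to (e), for any $s\ge2$.* Let $\beta_1,\dots,\beta_p$ be the columns of $B$. Suppose that $A'B=0$ and $\|v\|^2+\|t\|^2\le R^2$. Integrating $\nabla\Phi$ along the segment from $Av$ to $Av+Bt$ gives
$$\big|\varphi(Av+Bt)-\varphi(Av)e^{-\|t\|^2/2}\big|\le N_R(Bt)\le R\sum_{j=1}^pN_R(\beta_j).$$
The right-hand side does not involve $A$. By Proposition 2.5 and concentration of measure on the sphere, it is below any prescribed positive number for nearly all $B$.

The laws on $\mathbb R^{q+p}$ with second moment at most $q+p$ form a weakly compact set. On this set, closeness of characteristic functions on a large ball implies closeness in the bounded Lipschitz metric, uniformly. Hence, for each $\gamma>0$ and nearly all $B$, the law of $(A'Z,B'Z)$ is within $\gamma$ of $\mathcal L(A'Z)\otimes N(0,I_p)$ in that metric, for all $A$ with $A'B=0$.

Let $\mathcal F_B\subset\mathcal F$ correspond to these $A$. Testing against $(z_1,z_2)\mapsto F(z_1)k_h(x-z_2)$ yields
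$$\sup_x\sup_{\psi\in\mathcal F_B}\big|k_h*Q_B\psi(x)-k_h*\phi_p(x)\,\mathbb E_Z\psi(Z)\big|\le C_h\gamma .$$
The integral of the inner supremum over $\|x\|>T+1$ is at most $2p/T^2$. Choose $h$ small, $T$ large and then $\gamma$ small, and use Proposition 2.6. It follows that, for each $\varepsilon'>0$, nearly all $B$ satisfy
$$\int\sup_{\psi\in\mathcal F_B}\big|Q_B\psi(x)-\phi_p(x)\,\mathbb E_Z\psi(Z)\big|\,dx\le\varepsilon' .$$
Taking $\psi=1$ gives the claim about $f_B$. It also follows that $\mathbb E_ZD_{\rm BL}(B)\le2\varepsilon'$, where $D_{\rm BL}$ is defined like $D_r$ but with the bounded Lipschitz metric.

To pass to $W_r$, fix $r'\in(r,s)$. By Proposition 2.7 and Markov's inequality, there is an $L$ such that nearly all $B$ satisfy
$$\mathbb P_Z\Big(\sup_A\mathbb E[\|A'Z\|^{r'}\mid B'Z]>L\Big)\le\varepsilon/2 .$$
By (c2), we may assume that $L$ also bounds the unconditional moments. The laws on $\mathbb R^q$ with $r'$-th moment at most $L$ form a $W_r$-compact set. On it, $W_r$ and the bounded Lipschitz metric are uniformly equivalent. Taking $\varepsilon'$ small enough proves (e).

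*From (e) to (d), (c) and (b), for $s>2$.* Clearly (e) implies (d). Decomposing $Z=BB'Z+(I_d-BB')Z$ gives
$$\|\Delta(B)\|\le D_2(B)\big(2+D_2(B)+2\|B'Z\|\big),$$
so (e) implies (c).

To see that (d) implies (b), it suffices to consider $\alpha$ with $\alpha'B=0$. We have $|\mathbb E[\alpha'Z\mid B'Z]|\le D_1(B)$, and $x\mapsto\min\{x^2,L^2\}$ is $2L$-Lipschitz. Therefore, by (c2),
$$\mathbb E_Z|\operatorname{Var}[\alpha'Z\mid B'Z]-1|\le\mathbb E_Z\min\{L^2,2LD_1(B)\}+\mathbb E_Z\min\{L,D_1(B)\}^2+CL^{2-s}.$$
Let $d\to\infty$ and then $L\to\infty$.

*A construction for the converses.* Let $\Gamma$ be a $d\times p$ matrix with i.i.d. $N(0,1/d)$ entries, independent of $Z$. Realize $B$ through
$$\Gamma=BS,\qquad S=(\Gamma'\Gamma)^{1/2}.\tag{2.3}$$
Then $B$ is uniform and independent of $S$, and $S\to I_p$ in probability. Let $g$ be the first column of $\Gamma$, and let $g^*$ be a copy of $g$ that is independent of everything else. For a sequence of symmetric matrices $M$ with $\|M\|\le1$, put
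$$a=Mg+(I_d-M^2)^{1/2}g^*,\qquad\xi=Z'Z/d,\qquad\zeta=Z'MZ/d .$$
Then $a\sim N(0,I_d/d)$. Given $Z$, the pair $(a'Z,g'Z)$ is centered normal with variances $\xi$ and covariance $\zeta$. Conditional expectations given $B'Z$ will be computed with $\Gamma$ and $g^*$ fixed.

To prove (a), it suffices to show that $\xi\to1$, and that $\zeta\to0$ whenever $\operatorname{trace}M=0$, both in probability. Indeed, $\mathbb E\xi=1$ and $|\zeta|\le\xi$, so both limits then hold in $L^1$. A general $M$ is the sum of a bounded multiple of $I_d$ and a bounded matrix with trace zero.

Both limits follow from
$$\mathbb E[(a'Z)^2\mid B'Z]\to1\quad\text{in }L^1.\tag{2.4}$$
Indeed, $g'Z$ is a function of $B'Z$ and $S$, so (2.4) forces the left-hand side of the identity
$$\mathbb E\big[(1-(a'Z)^2)e^{ig'Z}\big]=\mathbb E\big[(\xi-1)(e^{-1/2}-e^{-\xi/2})\big]+\mathbb E\big[\zeta^2e^{-\xi/2}\big]$$
to tend to zero. The identity is obtained by conditioning on $Z$ and using $\mathbb E\xi=1$. Both integrands on its right-hand side are nonnegative, which gives $\xi\to1$ and $\zeta\to0$.

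We also need that, for each $t\in\mathbb R^p$,
$$a'\nabla\varphi(Bt)+t_1\,\mathbb E\big[\zeta e^{-\|t\|^2\xi/2}\big]\to0\quad\text{in probability}.\tag{2.5}$$
Since $\nabla\varphi$ is Lipschitz, we may replace $Bt$ by $\Gamma t$. The expression then has mean zero. Its gradient with respect to $(\Gamma,g^*)$ has norm at most $C(1+\|a\|\|t\|)$. By the Gaussian Poincaré inequality, its variance is $O(1/d)$.

*From (c) to (a).* Let $\operatorname{trace}M=0$. Then $\Gamma'a$ has mean zero and variance $O(1/d)$, so $B'a\to0$ in probability and in $L^2$. It therefore suffices to prove (2.4) with $a_\perp=a-BB'a$ in place of $a$. If $\alpha'B=0$, the variable $\mathbb E[(\alpha'Z)^2\mid B'Z]$ is nonnegative with mean one. Hence
$$\mathbb E_Z\big|\mathbb E[(\alpha'Z)^2\mid B'Z]-1\big|=2\,\mathbb E_Z\big(1-\mathbb E[(\alpha'Z)^2\mid B'Z]\big)_+\le2\,\mathbb E_Z\min\{1,\|\Delta(B)\|\}.$$
Taking $\alpha=a_\perp/\|a_\perp\|$ proves (2.4).

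*From (b) to (a).* Suppose for the moment that
$$\mathbb E[\zeta e^{-\lambda\xi}]\to0\qquad\text{for each }\lambda>0.\tag{2.6}$$
By (2.5), and by (2.2) with $P=a'/\|a\|$, we get $\mathbb E[a'Z\mid B'Z]\to0$ in probability. By (c2), the convergence also holds in $L^2$. Since $V(B)\le2$, statement (b) now gives
$$\mathbb E\big|\mathbb E[(a'Z)^2\mid B'Z]-\|a\|^2\big|\le\mathbb E[\|a\|^2V(B)]+2\,\mathbb E\big(\mathbb E[a'Z\mid B'Z]\big)^2\to0 .$$
So (2.6) implies (2.4).

For $M=0$, (2.6) is trivial, and we conclude that $\xi\to1$ in $L^1$. For any $M$ with trace zero, we then have
$$|\mathbb E[\zeta e^{-\lambda\xi}]|=|\mathbb E[\zeta(e^{-\lambda\xi}-e^{-\lambda})]|\le\mathbb E\big[\xi\,|e^{-\lambda\xi}-e^{-\lambda}|\big]\to0 .$$
Thus (2.4) holds for these $M$ too, and (a) follows.

*From (e) to (a), for $s=2$.* Approximate normality of $B'Z$ gives $\mathbb Ee^{-t^2\xi/2}=\mathbb E\cos(tg'Z)\to e^{-t^2/2}$ for each real $t$. Hence $\xi\to1$. Let $\operatorname{trace}M=0$. Replacing $a$ by $a_\perp$ and back, we obtain from (e) that
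$$\mathbb E[e^{-\xi}\cosh\zeta]=\mathbb E[\cos(a'Z)\cos(g'Z)]=e^{-1/2}\,\mathbb E\cos(a'Z)+o(1)=e^{-1}+o(1).$$
Therefore $\mathbb E[e^{-\xi}(\cosh\zeta-1)]\to0$, and $\zeta\to0$. This completes the proof of Theorem 2.1. ∎

### 2.4. Proof of Theorem 2.2

We keep the notation above, and note that $\xi\to1$ in $L^1$. For $t>0$, put
$$\chi(t)=\|(I_d-BB')\nabla\varphi(t\beta_1)\|^2\le1 .$$
By (2.5) with $M=I_d$, we have $\beta_1'\nabla\varphi(t\beta_1)\to-te^{-t^2/2}$ in probability. For $j\ge2$, conditioning on $\beta_1$ gives $\mathbb E|\beta_j'\nabla\varphi(t\beta_1)|^2\le1/(d-1)$. Consequently,
$$\mathbb E\chi(t)=\mathbb E\|\nabla\varphi(tg)\|^2-t^2e^{-t^2}+o(1).$$

Put $\rho=Z_1'Z_2/d$, $\xi_j=Z_j'Z_j/d$ and $w_j=e^{-t^2\xi_j/2}$. Then $w_1w_2e^{t^2|\rho|}\le1$ and $\mathbb E[d\rho^2\mid Z_1]=\xi_1$. The numbers
$$m_l=\mathbb E[w_1w_2\rho^l]=d^{-l}\big\|\mathbb E[w_1Z_1^{\otimes l}]\big\|^2$$
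are nonnegative; here the norm is the Euclidean norm of the tensor. Integrating out $g$ gives
$$\mathbb E\|\nabla\varphi(tg)\|^2=d\,\mathbb E[w_1w_2\,\rho\, e^{t^2\rho}]=d\sum_{l\ge0}\frac{t^{2l}}{l!}\,m_{l+1}.$$
By Bessel's inequality, $dm_1\le\mathbb E(w_1-e^{-t^2/2})^2\to0$. Moreover, $|dm_2-e^{-t^2}|\le2\,\mathbb E[\xi_1|w_1-e^{-t^2/2}|]\to0$. Hence
$$\mathbb E\chi(t)=H_d(t)+o(1),\qquad H_d(t)=d\,\mathbb E\big[w_1w_2\,\rho\,(e^{t^2\rho}-1-t^2\rho)\big]\ge\frac{t^6}{6}\,dm_4 .$$

Assume (2.1). The inequality $|e^x-1-x|\le\min\{x^2,|x|\}e^{|x|}$ gives, for each $\varepsilon>0$,
$$H_d(t)\le C_t\,d\,\mathbb E[\rho^2\min\{|\rho|,1\}]\le C_t\Big(\varepsilon+4d\,\mathbb P(|\rho|>\varepsilon)+2\,\mathbb E[\xi1_{\{\xi>2\}}]\Big).$$
So $\mathbb E\chi(t)\to0$. For $v\in\mathbb R^p$, the variable $\|(I_d-BB')\nabla\varphi(Bv)\|^2$ is distributed as $\chi(\|v\|)$. Thus (2.2) with $P=I_d-BB'$ and dominated convergence show that $\|\mu(B)\|\to0$ in probability.

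Conversely, assume that $\|\mu(B)\|\to0$ in probability. Split according to whether $\|\mu(B)\|\le\varepsilon$, and apply Bessel's inequality on the complementary event. This gives
$$\chi(1)^{1/2}=\big\|\mathbb E_Z[\mu(B)e^{i\beta_1'Z}]\big\|\le\varepsilon+\mathbb P_Z(\|\mu(B)\|>\varepsilon)^{1/2}.$$
Hence $\mathbb E\chi(1)\to0$, and $dm_4\to0$ for $t=1$. Finally,
$$d\,\mathbb P(|\rho|>\varepsilon)\le e^2\varepsilon^{-4}\,dm_4+2\varepsilon^{-2}\,\mathbb E[\xi1_{\{\xi>2\}}]\to0 .\qquad∎$$

## Appendix: Proofs for Section 2

Throughout, $G\sim N(0,I_d)$. We use three results from the literature.

**(F1)** (van Handel [18], Theorem 1.1.) There is a universal $c_0$ with the following property. If $X$ is centered and $\mathbb P(|\alpha'X|>x)\le2e^{-x^2/2}$ for all unit vectors $\alpha$ and all $x\ge0$, then $\mathbb Ef(X)\le\mathbb Ef(c_0G)$ for every convex $f$.

**(F2)** (Hua, Song and Tudose [11], Section 3.) Let $X$ take finitely many values $x_j$, with probabilities $\pi_j$. Suppose that, for some $\varepsilon\in(0,1)$, we have $\mathbb Ef(X)\le\mathbb Ef((1-\varepsilon)G)$ for every convex $f$. Then $X$ and $G$ can be coupled so that $\mathbb E[G\mid X]=X$ and so that the law of $G$ given $X=x_j$ has density
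$$x\mapsto\frac{e^{u_j+v_j'x}}{\sum_l\pi_le^{u_l+v_l'x}}$$
with respect to $N(0,I_d)$, for suitable $u_j\in\mathbb R$ and $v_j\in\mathbb R^d$. These densities are log-concave.

**(F3)** (Caffarelli [3].) A law with a log-concave density with respect to $N(0,I_d)$ is the image of $N(0,I_d)$ under a 1-Lipschitz map.

### A.1. Proof of Proposition 2.3

We have
$$\nabla^2\Phi(\theta)=e^{\|\theta\|^2/2}\,\mathbb E\big[(I_d+(iZ+\theta)(iZ+\theta)')e^{i\theta'Z}\big].\tag{A.1}$$
For symmetric $M$, the definition of $\delta_d$ therefore gives
$$|\operatorname{trace}(M\nabla^2\Phi(\theta))|\le\|M\|\,(d\delta_d+2\|\theta\|+\|\theta\|^2)\,e^{\|\theta\|^2/2}\le\|M\|\,d\bar\delta\,e^{\|\theta\|^2}.\tag{A.2}$$

Let $\Psi:\mathbb R^d\to\mathbb R^d$ be $(\sigma/\sqrt d)$-Lipschitz, where $8\sigma^2\le d$, and put $U=\Psi(G)$. We claim that
$$|\mathbb E\Phi(U)-\Phi(\mathbb EU)|\le\tfrac12\sigma^2\bar\delta\ \mathbb Ee^{\|U\|^2}.\tag{A.3}$$
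As in [11], Section 2, write $G=b_1$ for a standard Brownian motion $(b_t)$, and put $U_t=\mathbb E[U\mid b_t]$. Then $dU_t=J_t\,db_t$, where $J_t$ is the Jacobian of a Gaussian average of $\Psi$. In particular, $\|J_t\|\le\sigma/\sqrt d$. Itô's formula gives
$$\mathbb E\Phi(U)-\Phi(\mathbb EU)=\tfrac12\int_0^1\mathbb E\operatorname{trace}\big(J_tJ_t'\nabla^2\Phi(U_t)\big)\,dt .$$
The stochastic integral has mean zero because $\|\nabla\Phi(\theta)\|^2\le Ce^{2\|\theta\|^2}$ and $\mathbb Ee^{2\|U_t\|^2}\le\mathbb Ee^{2\|U\|^2}<\infty$. Now (A.2) and Jensen's inequality yield (A.3).

Put $\sigma=2c_0\tau$ and $C_1=32c_0^2$, so that $8\sigma^2=C_1\tau^2\le d$. By (F1), the vector $\sqrt d\,X/\sigma$ satisfies the hypothesis of (F2) with $\varepsilon=1/2$. Use the resulting coupling, and set $U=y+\sigma G/\sqrt d$.

Given $X$, the vector $U$ has mean $y+X$. By (F3), its conditional law is a $(\sigma/\sqrt d)$-Lipschitz image of $N(0,I_d)$. Unconditionally, $U$ is also such an image, with mean $y$. Applying (A.3) both ways gives
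$$|\mathbb E\Phi(y+X)-\Phi(y)|\le\sigma^2\bar\delta\ \mathbb Ee^{\|U\|^2}\le\sigma^2\bar\delta\,e^{2\|y\|^2}(1-4\sigma^2/d)^{-d/2}\le\bar\delta\,e^{2\|y\|^2+5\sigma^2}.\qquad∎$$

### A.2. Proof of Proposition 2.4

Put $\ell(u,y)=e^{-\|u-y\|^2/(2\lambda)}$. For a probability measure $\pi$ on the convex hull of the values of $U$, let $m_\pi(u)=\int\ell(u,y)\,\pi(dy)$. By compactness and Carathéodory's theorem, some finitely supported $\pi$ maximizes $\mathbb E\log m_\pi(U)$.

Differentiating in the direction of a point mass gives
$$\mathbb E\big[\ell(U,y)/m_\pi(U)\big]\le1\tag{A.4}$$
for all $y$ in the convex hull. This extends to all $y$, because projecting $y$ onto the hull does not decrease $\ell(U,y)$. The $\pi$-average of the left-hand side is one, so equality holds on the support of $\pi$.

We can thus define a coupling with $Y\sim\pi$ by taking $\ell(u,y)/m_\pi(u)$ as its density with respect to $\mathcal L(U)\otimes\pi$. By (A.4),
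$$\mathbb E\big[e^{v'(U-y)}\mid Y=y\big]=e^{\lambda\|v\|^2/2}\,\mathbb E\big[\ell(U,y+\lambda v)/m_\pi(U)\big]\le e^{\lambda\|v\|^2/2}.$$
Finally, $\ell\le1$, and $\pi$ does at least as well as the point mass at $\mathbb EU$. Hence
$$I(U;Y)=\mathbb E\log\frac{\ell(U,Y)}{m_\pi(U)}\le-\mathbb E\log m_\pi(U)\le\frac{\mathbb E\|U-\mathbb EU\|^2}{2\lambda}\le\frac{\mathbb E\|U\|^2}{2\lambda}.\qquad∎$$

### A.3. Proof of Proposition 2.5

In this proof, $C$ depends only on $R$. Let $\Phi_j=\operatorname{Re}(i^j\Phi)$ for $j=1,\dots,4$. Since $\nabla\Phi(0)=0$,
$$N_R(\beta)\le\sum_{j=1}^4\ \sup_{\|a\|\le R}\beta'\nabla\Phi_j(a).$$
Fix $j$. By monotone convergence, it suffices to bound the expected maximum over an arbitrary finite subset of the ball. Let $\hat a=\hat a(\beta)$ be a measurable maximizer, and put $b=\mathbb E[\beta\mid\hat a]$. The quantity to be bounded is
$$w=\mathbb E[b'\nabla\Phi_j(\hat a)].$$
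The vector $\beta$ is $(1/d)$-subgaussian. By Jensen's inequality, so is $b$.

Put $\tau^2=\log(1/\bar\delta)/(4C_1)$. Apply Proposition 2.4 to $U=(\hat a,b)\in\mathbb R^{2d}$ with $\lambda=\tau^2/d$, and write $Y=(Y_1,Y_2)$. Since $Y=\mathbb E[U\mid Y]$, we have $\|Y_1\|\le R$ and $\|Y_2\|\le1$.

We first show that $Y_2$ is small. If $U$ and $Y$ were independent, the variable $\exp(d\,Y_2'b-d\|Y_2\|^2/2)$ would have mean at most one. The variational formula for relative entropy therefore gives
$$\frac d2\,\mathbb E\|Y_2\|^2=\mathbb E\Big[d\,Y_2'b-\frac d2\|Y_2\|^2\Big]\le I(U;Y)\le\frac{d(R^2+1)}{2\tau^2}.$$
Thus $\mathbb E\|Y_2\|\le C/\tau$.

Next, for $\eta\in[0,1]$, the vector $(\hat a+\eta b)-(Y_1+\eta Y_2)$ is $(2\tau^2/d)$-subgaussian given $Y$. Also $2C_1\tau^2=\frac12\log(1/\bar\delta)\le d$. Applying Proposition 2.3 conditionally on $Y$, we get
$$|\mathbb E\Phi_j(\hat a+\eta b)-\mathbb E\Phi_j(Y_1+\eta Y_2)|\le C\bar\delta^{1/2}.\tag{A.5}$$

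On the ball of radius $R+1$, the gradient of $\Phi_j$ is bounded by $C$. So is the operator norm of its Hessian, by (A.1) and $\mathbb EZZ'=I_d$. Using Taylor's theorem, and then (A.5) at $\eta$ and at $0$, we find
$$\begin{aligned}\eta w&\le\mathbb E\Phi_j(\hat a+\eta b)-\mathbb E\Phi_j(\hat a)+C\eta^2\\&\le\mathbb E\big[\Phi_j(Y_1+\eta Y_2)-\Phi_j(Y_1)\big]+C\bar\delta^{1/2}+C\eta^2\\&\le C\big(\eta/\tau+\bar\delta^{1/2}+\eta^2\big).\end{aligned}$$
The choice $\eta=\bar\delta^{1/4}$ gives $w\le C(1/\tau+\bar\delta^{1/4})$, which proves the claim. ∎

### A.4. Proof of Proposition 2.6

*Removing the supremum.* Fix $\eta\in(0,1/8]$, and put $Y=Z+\eta G$ with $G$ independent of $Z$. For $\psi\in\mathcal F$, the function $\psi^\eta(z)=\mathbb E\psi(z+\eta G)$ satisfies $|\psi^\eta-\psi|\le\eta\sqrt q$.

Let $f_B(\cdot\mid y)$ be the density of $B'Z$ given $Y=y$. By Fubini's theorem, $Q_B\psi^\eta(x)=\mathbb E_Y[\psi(Y)f_B(x\mid Y)]$. So the integral in the proposition is at most
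$$2\eta\sqrt q+\mathbb E_Y\int\big|f_B(\cdot\mid Y)-k_h*f_B(\cdot\mid Y)\big| .\tag{A.6}$$

Let $f_Y$ be the density of $Y$, and let $\mathcal E=\{f_Y(Y)\ge e^{-Ld}\}$. For every $T>0$, splitting at $\|Y\|=T\sqrt d$ gives
$$\mathbb P(\mathcal E^c)\le2/T^2+e^{-Ld}(2\pi eT^2)^{d/2}.$$
We can thus choose $L=L(\eta)$ so that $\mathbb P(\mathcal E^c)\le\eta$.

Let $\tilde Z$ be a conditionally independent copy of $Z$ given $Y$, and put $X=Z-\tilde Z$. Define
$$\Lambda(\theta)=\mathbb E\big[1_{\mathcal E}\,|\mathbb E[e^{i\theta'Z}\mid Y]|^2\big]=\mathbb E[1_{\mathcal E}\,e^{i\theta'X}]\in[0,1].$$
In (A.6), the event $\mathcal E^c$ contributes at most $2\eta$, and the region $\|x\|>T+1$ contributes at most $2p/T^2$. To the rest we apply the Cauchy–Schwarz inequality, Plancherel's theorem and the bound $|1-\hat k(ht)|\le h\|t\|$. It follows that (A.6) is at most
$$2\eta(\sqrt q+1)+\frac{2p}{T^2}+C_T\,h\Big(\int\|t\|^2\Lambda(Bt)\,dt\Big)^{1/2}.$$

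It remains to show that, for fixed $\eta$, the last integral is bounded by a constant for nearly all $B$. With $\Gamma$ and $S$ as in (2.3), it is at most $2^{p+2}\int\|t\|^2\Lambda(\Gamma t)\,dt$ on the event $\|S\|\le2$. This event is independent of $B$, and its probability tends to one. So it suffices to bound the integral involving $\Gamma$, outside an event of exponentially small probability.

*Two properties of $X$.* First, $X=\eta(\tilde G-G)$, where $\tilde G=(Y-\tilde Z)/\eta$ is standard normal. By the Cauchy–Schwarz inequality,
$$\mathbb Ee^{v'X}\le e^{2\eta^2\|v\|^2}.\tag{A.7}$$
Second, on $\mathcal E$, the law of $Z$ given $Y$ has density at most $\eta^{-d}e^{Ld}$ with respect to the law of $Z$. Hence (c1) gives $\mathbb P(\mathcal E,\ \|X\|\le u\sqrt d)\le(K_1u)^{\kappa d}$ for some constant $K_1$.

Put $m(\lambda)=\mathbb E[1_{\mathcal E}e^{-\lambda\|X\|^2}]$, so that $m(\lambda)\le e^{-\lambda u^2d}+(K_1u)^{\kappa d}$ for each $u>0$. Take $u=\min\{1,\lambda^{-1/4}\}/(eK_1)$ and $c_1=\min\{\kappa,(eK_1)^{-2}\}$. Then
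$$m(\lambda)\le2e^{-c_1\lambda d}\quad(\lambda\le1),\qquad m(\lambda)\le2(e\lambda^{1/4})^{-c_1d}\quad(\lambda\ge1).\tag{A.8}$$

*High moments of $\Lambda$.* Fix $t\ne0$ and put $\lambda=\|t\|^2/(2d)$. For independent copies $(\mathcal E_j,X_j)$ of $(\mathcal E,X)$,
$$\mathbb E\Lambda(\Gamma t)^n=\mathbb E\big[1_{\mathcal E_1}\cdots1_{\mathcal E_n}\,e^{-\lambda\|X_1+\dots+X_n\|^2}\big].$$
Suppose that $\lambda\le1$. For $\lambda'\in[\lambda/2,\lambda]$ and $v\in\mathbb R^d$, the Cauchy–Schwarz inequality and (A.7) give
$$\mathbb E\big[1_{\mathcal E}\,e^{-\lambda'\|v+X\|^2}\big]\le e^{-\lambda'\|v\|^2}\big(\mathbb Ee^{-4\lambda'v'X}\big)^{1/2}m(2\lambda')^{1/2}\le e^{-(\lambda'-\lambda^2/4)\|v\|^2}m(\lambda)^{1/2}.$$
Starting from $\lambda'=\lambda$, we can apply this $n=\lceil1/\lambda\rceil$ times without leaving $[\lambda/2,\lambda]$. Thus $\mathbb E\Lambda(\Gamma t)^n\le m(\lambda)^{n/2}$. Markov's inequality and (A.8) yield
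$$\mathbb P\big(\Lambda(\Gamma t)>2e^{-c_1\|t\|^2/8}\big)\le e^{-c_1\lambda dn/4}\le e^{-c_1d/4}.$$
For $\lambda>1$, we simply use $\mathbb E\Lambda(\Gamma t)=m(\lambda)$ and (A.8). Together, these bounds show that for large $d$,
$$\mathbb E\int\|t\|^2\big(\Lambda(\Gamma t)-2e^{-c_1\|t\|^2/8}\big)_+dt\le Cd^{p/2+1}e^{-c_1d/4}.$$
By Markov's inequality, $\int\|t\|^2\Lambda(\Gamma t)\,dt\le1+2\int\|t\|^2e^{-c_1\|t\|^2/8}\,dt$ outside an event of exponentially small probability. ∎

### A.5. Proof of Proposition 2.7

Put $m=ps/(s-r)$ and $n=\lfloor\kappa d/(2m+2)\rfloor$. Let $E$ be a subspace of dimension at most $n$, and put $d_E=\operatorname{dist}(Z,E)/\sqrt d$.

For $u\le1$, the points of norm at most $u^{-m}\sqrt d$ that lie within $u\sqrt d$ of $E$ can be covered by $(3u^{-m-1})^n$ balls of radius $2u\sqrt d$. By Markov's inequality and (c1),
$$\mathbb P(d_E\le u)\le u^{2m}+(3u^{-m-1})^n(2Ku)^{\kappa d}\le u^{2m}+(12K^2u)^{\kappa d/2}.$$
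For large $d$, this implies $\mathbb P(d_E\le u)\le Cu^{2m}$, and hence $\mathbb E\,d_E^{-m}\le C$. By Hölder's inequality and (c2), there is a constant $C_2$ such that
$$\mathbb E\big[\psi_\alpha(Z)\,d_E^{-p}\big]\le C_2\qquad\text{for all such }E\text{ and all }\alpha.\tag{A.9}$$

Define $Q_\Gamma$ like $Q_B$, with $\Gamma$ from (2.3). Let $Z_1,\dots,Z_n$ be independent copies of $Z$, and let $d_j$ be the distance of $Z_j/\sqrt d$ from the span of $Z_1,\dots,Z_{j-1}$. Given these copies, $(\Gamma'Z_1,\dots,\Gamma'Z_n)$ is Gaussian with density at most $\prod_jd_j^{-p}$. Therefore
$$\mathbb E\big(k_h*Q_\Gamma\psi_\alpha(x)\big)^n=\mathbb E\prod_{j=1}^n\psi_\alpha(Z_j)\,k_h(x-\Gamma'Z_j)\le\mathbb E\prod_{j=1}^n\psi_\alpha(Z_j)\,d_j^{-p}\le C_2^n .$$
The last step applies (A.9) to $Z_n,\dots,Z_1$ in turn.

Let $\mathcal N$ be a $1/2$-net of the unit sphere with at most $5^d$ points. Since $d/n$ is bounded, $\max_{\alpha\in\mathcal N}k_h*Q_\Gamma\psi_\alpha(x)$ has $L^n$-norm at most $5^{d/n}C_2\le C$, uniformly in $x$ and $h$.

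Integrate over $\|x\|\le2T$ and use Minkowski's inequality. Then let $h\to0$, using the $L^1$-convergence of mollifiers and Fatou's lemma. We find that
$$\Big\{\mathbb E\Big(\int_{\|x\|\le2T}\max_{\alpha\in\mathcal N}Q_\Gamma\psi_\alpha(x)\,dx\Big)^n\Big\}^{1/n}\le C_3 .$$
So the inner integral exceeds $eC_3$ with probability at most $e^{-n}$.

For almost every $x$, the map $\alpha\mapsto(Q_\Gamma\psi_\alpha(x))^{1/r}$ extends to a seminorm. The supremum of $Q_\Gamma\psi_\alpha(x)$ over the sphere is thus at most $2^r$ times its maximum over $\mathcal N$. Finally, $\Gamma'Z=SB'Z$, so on the event $\|S\|\le2$,
$$\int_{\|x\|\le T}\sup_\alpha Q_B\psi_\alpha\le\int_{\|x\|\le2T}\sup_\alpha Q_\Gamma\psi_\alpha .$$
This event is independent of $B$ and has probability tending to one. The proposition follows with $C=2^reC_3$. ∎
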